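\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Qb}{\overline{\Q}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{prob}[prop]{Problem}
\newtheorem{thms}[prop]{Theorem$^\ast$}
\newtheorem{props}[prop]{Proposition$^\ast$}
\numberwithin{equation}{section}

\begin{document}

\title[Level one cusp forms and moduli of curves]{Level one algebraic cusp forms and the cohomology of moduli of curves in bounded degree or genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

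\begin{abstract}
In small weight, the Galois representations of the level $1$, polarized, regular algebraic cusp forms of $\GL_n$ over $\Q$ all come from moduli spaces of curves. We show that this picture changes in large weight. Almost none of the forms of motivic weight at most $w$ belong to the tensor category generated by the groups $H^j(\Mb_{g,n})$ with $j\leq w^2/(2000\log w)$, even though $g$ and $n$ are arbitrary. If instead the genus is bounded, and $n$ and $j$ are arbitrary, infinitely many forms are still missing. The second statement rests on a theorem about level $1$ forms modulo any fixed prime. We use Arthur's classification for definite odd orthogonal groups.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{A realization problem}
Chenevier and Renard study in \cite{CR} the cuspidal automorphic representations $\pi$ of $\GL_r$ over $\Q$ with the following three properties:
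\begin{itemize}
\item[(a)] $\pi^\vee\simeq\pi\otimes|\cdot|^{w(\pi)}$ for an integer $w(\pi)$, the \emph{motivic weight};
\item[(b)] $\pi$ is unramified at all primes;
\item[(c)] the infinitesimal character of $\pi_\infty$ has distinct integral eigenvalues $-k_1<\dots<-k_r$.
\end{itemize}
After a twist we may assume $k_r=0$. Then $k_1=w(\pi)$ and $r\leq w(\pi)+1$. Let $\Pi$ be the set of these normalized representations, all ranks $r\geq 1$ together, and let $\Pi(w)$ be the finite subset defined by $w(\pi)\leq w$.

Fix a prime $\ell$ and an isomorphism $\iota:\C\to\Qb_\ell$. Each $\pi\in\Pi$ has a semisimple Galois representation $\rho_\pi:\Gal(\Qb/\Q)\to\GL_r(\Qb_\ell)$, unramified outside $\ell$ and crystalline at $\ell$. The stacks $\Mb_{g,n}$ of stable pointed curves are smooth and proper over $\Z$, so their cohomology is a natural place to look for $\rho_\pi$. Unless other coefficients are shown, cohomology is taken over $\Qb$ with coefficients in $\Qb_\ell$.

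We allow a generous notion of occurrence. For a family $\mathcal U$ of $\ell$-adic representations of $\Gal(\Qb/\Q)$, let $\langle\mathcal U\rangle$ be the smallest class of semisimple representations which contains the cyclotomic character and the semisimplifications of the members of $\mathcal U$, and which is stable under direct sums, tensor products, duals and subrepresentations.

\begin{prob}\label{pb}
For which $\pi\in\Pi$ does $\rho_\pi$ belong to the class generated by the $H^j(\Mb_{g,n})$? How large must $j$ and $g$ be?
\end{prob}

\subsection{Motivations}
The cohomology of $\Mb_{g,n}$, and that of the moduli stacks $\mathcal A_g$ of principally polarized abelian varieties, is one of the reasons given in \cite[Ch.~1]{CR} for counting the elements of $\Pi$. The comparison has worked very well in small weight.

Chenevier and Lannes proved that there are only $11$ level $1$ algebraic cusp forms of motivic weight at most $22$, up to twist \cite[Thm.~F]{CL}. They come from elliptic modular forms, from the symmetric square of $\Delta$, and from Siegel modular forms of genus $2$. Their Galois representations are therefore obtained from curves of genus at most $2$ (see \cite{Pet}). In the other direction, this list has guided the determination of the Galois representations in the low degree cohomology of $\Mb_{g,n}$ for all $g$ and $n$ \cite{BF,BFP,CLP23,CLP24}. In weight $23$, point counts indicate that some of the rank $6$ forms discovered in \cite{CR} occur in genus $3$ (see \cite{BF,CFG}).

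These examples suggest two guesses. The first is that a form of motivic weight $w$ can be found in degree $w$, or at least in degree $O(w)$, if $g$ and $n$ are large enough. The second is that a few small genera suffice, if the number of marked points is unrestricted. We shall prove that both are false.

The closest earlier result known to us is due to Canning, Larson and Payne \cite{CLP24}. They show that in each fixed degree the cohomology of all the $\Mb_{g,n}$ is generated, in a suitable sense, by finitely many of these spaces. The set $\Pi(w)$ is finite too, so this does not decide either guess.

\subsection{The main results}
A star marks the statements that use Arthur's classification \cite{Art}, in the form proved for definite groups by Ta\"ibi \cite{Tai}. They inherit whatever hypotheses those works depend on. The exact input is Theorem~\ref{arthur}.

For $k\geq 0$ put
$$\mathcal D_k=\big\langle\, H^j(\Mb_{g,n})\ :\ j\leq k,\ \ 2g-2+n>0\,\big\rangle .$$
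By Poincar\'e duality, this class also contains the whole semisimplified cohomology of each $\Mb_{g,n}$ of dimension at most $k$, and of every product of such spaces.

\begin{thms}\label{degree}
There is an absolute constant $w_0$ with the following property. For $w\geq w_0$ we have $|\Pi(w)|\geq w^{w^2/49}$, and if
$$k\leq \frac{w^2}{2000\,\log w}$$
then at most $|\Pi(w)|^{1/2}$ elements $\pi$ of $\Pi(w)$ satisfy $\rho_\pi\in\mathcal D_k$.
\end{thms}

In particular, when $\Pi$ is ordered by motivic weight, the forms $\pi$ for which $\rho_\pi$ occurs in $H^{w(\pi)}(\Mb_{g,n})$ for some $(g,n)$ have density zero.

Now bound the genus. Let $\mathbb V$ be the standard local system of rank $2g$ on $\mathcal A_g$. For $h\geq 0$ put
$$\mathcal G_h=\big\langle\, H^j(\Mb_{g,n}),\ H^j_c(\mathcal A_g,\mathbb V^{\otimes b})\ :\ g\leq h,\ \text{all } j,n,b\,\big\rangle .$$

\begin{thms}\label{genus}
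For every $h$ and every $\ell$, there are infinitely many $\pi\in\Pi$ with $\rho_\pi\notin\mathcal G_h$.
\end{thms}

The proof needs no description of the Galois representations that occur in genus at most $h$. It finds an obstruction modulo $\ell$. For a number field $E$, call an $\ell$-adic representation \emph{$E$-unipotent} if all the eigenvalues of all the elements of $\Gal(\Qb/E)$ reduce to $1$ in $\overline\F_\ell$.

\begin{thms}\label{modl}
For every prime $\ell$, including $\ell=2$, and every number field $E$, there are infinitely many $\pi\in\Pi$ such that $\rho_\pi$ is not $E$-unipotent.
\end{thms}

\subsection{What remains open}
These theorems fall short of a full answer to Problem~\ref{pb}. They do not exclude that every form eventually appears, in a genus and a degree which are both very large compared with its weight. Nor do they name an explicit missing form. By Theorem~\ref{modl}, some forms would be missing in all genera and all degrees if, for one prime $\ell$, a single field $E$ made every $H^j(\Mb_{g,n})$ $E$-unipotent. We do not know whether such a field exists.

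\subsection{Methods and proofs}
Theorem~\ref{degree} compares two rates of growth. On the automorphic side, $\log|\Pi(w)|$ has order $w^2\log w$ (\S\ref{count}). The mass formula gives many automorphic forms on a definite orthogonal group, and we have to show that they cannot all be assembled from a small set of cusp forms. For this we prove an upper bound that is uniform in the rank. It uses the near-orthogonality of Rankin--Selberg coefficients, as in the work of Duke--Kowalski \cite{DK} and Brumley--Thorner--Zaman \cite{BTZ}. The lower bound for the diagonal terms is an idea of Brumley \cite{Bru}. The existence of many level $1$ forms in large rank is not new: see \cite{BCG} and \cite{LB} for those with trivial infinitesimal character. We do not use these two papers.

On the geometric side, $\mathcal D_k$ lies in the class generated by one representation of dimension $e^{O(k\log k)}$ (\S\ref{deg}). This is a quantitative form of the reduction, through Harer's vanishing theorem, used by Arbarello--Cornalba \cite{AC} and in \cite{CLP24}. A linear independence argument compares the two sides without assuming that $\rho_\pi$ is irreducible.

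Theorem~\ref{modl} is proved in \S\ref{smith} by letting a Kneser neighbour operator act on lattices with an isometry of large $\ell$-power order. The restriction to fixed points is the Smith-theoretic method of Ash \cite{Ash03} and Treumann--Venkatesh \cite{TV}. Ash had already found cyclotomic class groups in the mod $\ell$ cohomology of $\GL_n(\Z)$ \cite{Ash92}. We return to characteristic zero and level $1$ through the density of polynomial functions, as in the theory of completed cohomology \cite{Eme}. Theorem~\ref{genus} then follows from a finiteness argument in the style of Ash--Stevens \cite{AS} (\S\ref{gen}).

\section{Review of the automorphic results that we use}\label{review}

\subsection{The elements of $\Pi$}\label{basic}
For $\pi\in\Pi$ of rank $r$, set $\pi^u=\pi\otimes|\cdot|^{w(\pi)/2}$. This representation is self-dual, has trivial central character, and determines $\pi$. Write $c_p(\pi)$ for its Satake parameter at $p$. We need four facts.
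\begin{itemize}
\item[(P1)] The semisimple representation $\rho_\pi$ is unramified outside $\ell$ and crystalline at $\ell$. For $p\neq\ell$, the eigenvalues of a geometric Frobenius at $p$ are the images under $\iota$ of those of $p^{w(\pi)/2}c_p(\pi)$. See \cite{CH} and \cite[Thm.~2.1.1]{BGGT}.
\item[(P2)] The eigenvalues of $c_p(\pi)$ have absolute value $1$ \cite{Car}.
\item[(P3)] The Langlands parameter of $\pi^u_\infty$ is a sum of two-dimensional representations $\mathrm I_a$ with $0<a\leq w(\pi)$, and of at most one character of order at most $2$ \cite[Ch.~3]{CR}. The $L$-factor of $\mathrm I_a$ is $\Gamma_\R(s+a/2)\Gamma_\R(s+a/2+1)$, and $\mathrm I_a\otimes \mathrm I_b\simeq \mathrm I_{a+b}\oplus \mathrm I_{|a-b|}$.
\item[(P4)] Two isobaric sums of unitary cuspidal representations with the same Satake parameters at almost all primes have the same summands, with the same multiplicities \cite{JS}.
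\end{itemize}

\subsection{Definite odd orthogonal groups}\label{so}
Let $n$ be a positive multiple of $8$. Let $\mathrm D_n^+$ be the even unimodular lattice generated by the root lattice $\mathrm D_n\subset\Z^n$ and the vector $(\frac12,\dots,\frac12)$. Put $\Lambda=\mathrm D_n^+\oplus \mathrm A_1$, and let $G$ be its special orthogonal group over $\Z$. The dual group of $G$ is $\mathrm{Sp}_n(\C)$. Let $\Pi_{\rm disc}(G)$ be the set of automorphic representations of $G$ with a nonzero $G(\widehat\Z)$-fixed vector.

\begin{thms}[\cite{Art,Tai}; see also {\cite[Ch.~3]{CR}}]\label{arthur}
Each $\varpi\in\Pi_{\rm disc}(G)$ has multiplicity one. There are $\pi_i\in\Pi$ of ranks $r_i$, and integers $d_i\geq1$, with $\sum_i r_id_i=n$, such that for every prime $p$ the Satake parameter of $\varpi_p$ in the standard representation is
\begin{equation}\label{param}
\bigoplus_i\ \bigoplus_{j=0}^{d_i-1} p^{(d_i-1)/2-j}\,c_p(\pi_i).
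\end{equation}
Each integer $w(\pi_i)+d_i$ is even. If $\varpi_\infty$ is trivial, then $w(\pi_i)\leq n-1$ for all $i$.
\end{thms}

The last two assertions, and the regularity of the $\pi_i$, come from the analogue of \eqref{param} for infinitesimal characters. The infinitesimal character of $\varpi_\infty$ has distinct eigenvalues in $\frac12+\Z$, and they are $\pm\frac12,\dots,\pm\frac{n-1}2$ when $\varpi_\infty$ is trivial. Note also that the pairs $(\pi_i,d_i)$ determine every $\varpi_p$, because a semisimple conjugacy class of $\mathrm{Sp}_n(\C)$ is determined by its eigenvalues.

\section{The size of $\Pi(w)$}\label{count}

\subsection{An upper bound uniform in the rank}
Let $\Pi_r(w)$ be the set of elements of rank $r$ in $\Pi(w)$.

\begin{prop}\label{upper}
For all $r,w\geq 1$ we have $|\Pi_r(w)|\leq(72w)^{3r^2}$.
\end{prop}

\begin{proof}
The set $\Pi_1(w)$ has one element, so assume $r\geq2$. We attach to the elements of $\Pi_r(w)$ almost orthogonal vectors in a space of controlled dimension.

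Let $\lambda=(\lambda_p)_p$ run over the families of partitions with at most $r$ parts, indexed by the primes and almost all empty. Put
$$N(\lambda)=\prod_p p^{|\lambda_p|},\qquad A_\pi(\lambda)=\prod_p s_{\lambda_p}(c_p(\pi)),$$
where $s_\mu$ is the Schur polynomial. By (P2) and Cauchy's identity, the finite part of the Rankin--Selberg $L$-function of $\pi^u$ and the dual of $\pi'^u$ is
$$L(s)=\sum_\lambda A_\pi(\lambda)\overline{A_{\pi'}(\lambda)}\,N(\lambda)^{-s}\qquad(\mathrm{Re}\,s>1).$$
The families $\lambda$ correspond to the $r$-tuples $(m_i)$ of positive integers, with $N(\lambda)=m_1m_2^2\cdots m_r^r$. Hence at most $Y\prod_{i\geq2}\zeta(i)\leq3Y$ of them satisfy $N(\lambda)\leq Y$.

Set $B=2r^2+2$, and let $\phi$ be the $B$-fold convolution of the characteristic function of $[-\frac12,\frac12]$. It is nonnegative, is supported in $[-\frac B2,\frac B2]$, has integral $1$, and is maximal at $0$. So $\phi(0)\geq1/B$. Moreover
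$$\Phi(s):=\int_\R\phi(x)e^{sx}dx=\Big(\frac{2\sinh(s/2)}{s}\Big)^B.$$
Let $X=2^{rt}$ be the smallest power of $2^r$ which is at least $(12w)^B$. Then $X\leq(24w)^B$. Consider the matrix indexed by $\Pi_r(w)$ with entries
$$S(\pi,\pi')=\sum_\lambda A_\pi(\lambda)\overline{A_{\pi'}(\lambda)}\ \phi\Big(\log\frac{N(\lambda)}X\Big).$$
It is hermitian and positive semidefinite, of rank at most $3Xe^{B/2}\leq R:=3^BX$. The family with $\lambda_2=(t,\dots,t)$ ($r$ parts) and all other $\lambda_p$ empty has $N(\lambda)=X$ and $|A_\pi(\lambda)|=1$. Therefore
\begin{equation}\label{diag}
S(\pi,\pi)\geq1/B.
\end{equation}

Suppose $\pi\neq\pi'$. Since the central characters of $\pi^u$ and $\pi'^u$ are trivial, they do not differ by a twist by $|\cdot|^{iy}$. The completed Rankin--Selberg $L$-function is thus entire and bounded in vertical strips, and it is invariant up to sign under $s\mapsto1-s$ (see \cite{Cog,GS}). By (P3), its archimedean factor is $\prod_{j=1}^{r^2}\Gamma_\R(s+\mu_j)$ with $0\leq\mu_j\leq w+1$.

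On the line $\mathrm{Re}\,s=-3/2$ we have $1-\bar s=s+4$, so
$$\Big|\frac{\Gamma_\R(1-s+\mu_j)}{\Gamma_\R(s+\mu_j)}\Big|=\Big|\frac{\Gamma_\R(s+\mu_j+4)}{\Gamma_\R(s+\mu_j)}\Big|\leq\frac{|s+\mu_j|\,|s+\mu_j+2|}{39}\leq\frac{16}{39}\,w^2|s|^2 .$$
The last step uses $|s|+w+3\leq4w|s|$. By (P2) we also have $|L(1-s)|\leq\zeta(5/2)^{r^2}\leq2^{r^2}$. Hence $|L(s)|\leq(w|s|)^{2r^2}$ on this line. We have $|\Phi(s)|\leq3^B|s|^{-B}$ there as well.

By Mellin inversion, $S(\pi,\pi')$ is the integral of $L(s)\Phi(s)X^s$ over $\mathrm{Re}\,s=2$, with the usual normalization. The Phragm\'en--Lindel\"of principle gives $L(s)=O((1+|s|)^{2r^2})$ between the two lines, so we may move the contour to $\mathrm{Re}\,s=-3/2$. The normalized integral of $|s|^{-2}$ over that line is $1/3$. We obtain
\begin{equation}\label{offdiag}
|S(\pi,\pi')|\leq(3w)^BX^{-3/2}.
\end{equation}

Rescale $S$ to a positive semidefinite matrix $S_1$ of the same rank with diagonal entries $1$. By \eqref{diag} and \eqref{offdiag}, its other entries have absolute value at most $\varepsilon=(6w)^BX^{-3/2}$. We have
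$$\varepsilon^2R=(108w^2)^BX^{-2}\leq(3/4)^B\leq1/2.$$
With $P=|\Pi_r(w)|$, the Cauchy--Schwarz inequality for the eigenvalues of $S_1$ gives
$$P^2=(\mathrm{tr}\,S_1)^2\leq R\ \mathrm{tr}\,S_1^2\leq RP+P^2/2.$$
Thus $P\leq2R\leq2(72w)^{B}\leq(72w)^{3r^2}$.
\end{proof}

\subsection{The lower bound}

\begin{props}\label{lower}
As $w\to\infty$ we have
$$\Big(\frac1{48}-o(1)\Big)w^2\log w\ \leq\ \log|\Pi(w)|\ \leq\ (3+o(1))\,w^2\log w.$$
\end{props}

\begin{proof}
The upper bound follows from Proposition~\ref{upper}, since $r\leq w+1$.

Let $n$ be the largest multiple of $8$ with $n\leq w+1$, and let $G$ be as in \S\ref{so}. By multiplicity one, the number of $\varpi\in\Pi_{\rm disc}(G)$ with $\varpi_\infty$ trivial is the class number $h(G)$. It is at least the mass of $G$, which equals
$$2^{1-n/2}\prod_{j=1}^{n/2}|\zeta(1-2j)|$$
(see \cite{Gro96}). The functional equation of $\zeta$ gives $\log|\zeta(1-2j)|=2j\log j+O(j)$, so
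\begin{equation}\label{mass}
\log h(G)\geq\tfrac14n^2\log n-O(n^2).
\end{equation}

By Theorem~\ref{arthur}, each of these $\varpi$ is determined by a sequence of pairs $(\pi_i,d_i)$ with $\pi_i\in\Pi_{r_i}(w)$ and $\sum_ir_id_i=n$. There are at most $2^n$ choices for the sequence $(r_id_i)$, and then at most $\prod_ir_id_i\leq2^n$ choices for the $r_i$.

Put $x=\log|\Pi(w)|$ and $y=3\log(72w)$. Proposition~\ref{upper} gives
$$\log|\Pi_r(w)|\leq\min(x,r^2y)\leq r\sqrt{xy}.$$
Since $\sum_ir_i\leq n$, we deduce that $\log h(G)\leq n\log4+n\sqrt{xy}$. Together with \eqref{mass}, this gives $xy\geq(\frac1{16}-o(1))\,w^2(\log w)^2$, as required.
\end{proof}

\section{Cohomology in bounded degree}\label{deg}

\subsection{The forms generated by one representation}

\begin{prop}\label{capacity}
Let $U$ be a semisimple $\ell$-adic representation of $\Gal(\Qb/\Q)$ of dimension $u$, and let $m\geq2$. The number of $\pi\in\Pi$ of rank at most $m$ with $\rho_\pi\in\langle U\rangle$ is at most $(1+u\,m^m)^{\log_2m}$.
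\end{prop}

\begin{proof}
Say that a semisimple representation has \emph{conductor one} if it is unramified outside $\ell$ and crystalline at $\ell$. A character of conductor one is an integral power of the cyclotomic character, by class field theory.

If $\tau$ has conductor one, the Zariski closure of its image is connected. Indeed, a faithful representation of the component group lies in $\langle\tau\rangle$, so it has conductor one and finite image. It is then unramified everywhere, hence trivial by Minkowski's theorem.

Let $H$ be the Zariski closure of the image of $\Gal(\Qb/\Q)$ acting on $U\oplus\Qb_\ell(1)$. The members of $\langle U\rangle$ are algebraic representations of $H$. The derived algebra $\mathfrak h$ of $\mathrm{Lie}\,H$ is semisimple and acts faithfully on $U$, so it has at most $u$ simple factors.

Let $\tau\in\langle U\rangle$ be irreducible of conductor one. Then $H$ and its identity component have the same image in $\GL(\tau)$, so $\tau$ is irreducible under $\mathfrak h$. Suppose that two such representations $\tau$ and $\tau'$ are isomorphic under $\mathfrak h$. Then $\mathrm{Hom}_{\mathfrak h}(\tau,\tau')$ is a Galois-stable line in $\tau^\vee\otimes\tau'$. It has conductor one, so $\tau'$ is a Tate twist of $\tau$.

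Let $\Sigma$ be the set of irreducible constituents of the representations $\rho_\pi$ in the statement, taken up to Tate twist. We have embedded $\Sigma$ in the set of irreducible representations of $\mathfrak h$ of dimension at most $m$. Each of these is a tensor product of at most $\log_2m$ nontrivial irreducible representations of simple factors. A simple Lie algebra has at most $m^m$ nontrivial irreducible representations of dimension at most $m$: if there is one, the rank is less than $m$, and so is each coordinate of the highest weight. Hence
$$|\Sigma|\leq(1+u\,m^m)^{\log_2m}.$$

It remains to prove that the classes $[\rho_\pi]$ are linearly independent in the free abelian group on $\Sigma$. For $\tau\in\Sigma$ and $p\neq\ell$, transport the eigenvalues of Frobenius at $p$ to $\C$ by $\iota^{-1}$, and divide each by its absolute value. The resulting multiset does not change under Tate twists. For $\rho_\pi$ the same recipe gives the eigenvalues of $c_p(\pi)$, by (P1) and (P2). A relation $\sum a_\pi[\rho_\pi]=\sum b_\pi[\rho_\pi]$ with $a_\pi,b_\pi\geq0$ therefore gives two isobaric sums of the $\pi^u$ with the same Satake parameters away from $\ell$. By (P4), $a_\pi=b_\pi$ for all $\pi$.
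\end{proof}

\subsection{A small generator for $\mathcal D_k$}\label{strata}
The stack $\Mb_{g,n}$ is stratified over $\Q$ by dual graphs. Each stratum is the quotient of a product $\prod_v\M_{g_v,n_v}$ by a finite group, with $g_v\leq g$ for all $v$. By excision and the K\"unneth formula, every irreducible constituent of $H^j(\Mb_{g,n})$ is a constituent of a tensor product
\begin{equation}\label{kunneth}
\bigotimes_vH_c^{j_v}(\M_{g_v,n_v}),\qquad\sum_vj_v=j,\quad g_v\leq g.
\end{equation}

\begin{lemma}\label{generator}
There are semisimple representations $U_k$ with $\mathcal D_k\subset\langle U_k\rangle$ and $\log\dim U_k\leq(7+o(1))\,k\log k$ as $k\to\infty$. The dimension of $U_k$ does not depend on $\ell$.
\end{lemma}

\begin{proof}
Write $e=2g-2+n$. Harer \cite{Har} proved that the virtual cohomological dimension of the mapping class group is $n-3$ if $g=0$, is $4g-5$ if $n=0$, and is $4g-4+n$ otherwise. By Poincar\'e duality, $H^j_c(\M_{g,n})\neq0$ implies $e\leq j+1$. In view of \eqref{kunneth}, we may take for $U_k$ the semisimplification of
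$$\bigoplus_{0<2g-2+n\leq k+1}H_c^\ast(\M_{g,n}).$$

For $n\geq1$, the coarse space of $\M_{g,n}(\C)\times\R_{>0}^n$ is a finite disjoint union of locally closed pieces, each a quotient of an open cell by a finite linear group \cite{Har,Kon}. The pieces are indexed by the ribbon graphs of genus $g$ with $n$ numbered boundary components and all valences at least $3$. Each piece has rational compactly supported cohomology of total dimension at most $1$.

Such a graph has at most $3e$ edges. A ribbon graph with $a$ edges is determined by a permutation of its $2a$ half-edges. Since $n\leq e+2$, we get
$$\dim H_c^\ast(\M_{g,n})\leq(6e+1)!\,(e+2)!\,.$$
For $n=0$, pullback to the universal curve embeds $H_c^\ast(\M_g)$ in $H_c^\ast(\M_{g,1})$. There are $O(k^2)$ summands, and Stirling's formula concludes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{degree}}
The first assertion follows from Proposition~\ref{lower}. For the second, we may assume that $k$ is the integer part of $w^2/(2000\log w)$. Then $k\log k\leq w^2/1000$. Apply Proposition~\ref{capacity} with $U=U_k$ and $m=w+1$. The logarithm of the number of $\pi\in\Pi(w)$ with $\rho_\pi\in\mathcal D_k$ is at most
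$$\Big(\frac{7}{1000\log2}+o(1)\Big)w^2\log w.$$
We have $7/(1000\log2)<0.0102<1/96$, so Proposition~\ref{lower} gives the result. None of these estimates depends on $\ell$ or $\iota$. \qed

\section{Level one forms modulo $\ell$}\label{smith}

\subsection{Class groups in the cyclotomic tower}
Let $K_a=\Q(\mu_{\ell^a})$, with relative class number $h_a^-$. Call a character $\chi:\Cl(K_a)\to\overline\F_\ell^\times$ \emph{odd} if complex conjugation sends it to $\chi^{-1}$.

\begin{lemma}\label{class}
Let $E$ be a finite Galois extension of $\Q$. There exist an integer $a\geq3$, an odd character $\chi$ of $\Cl(K_a)$, and an odd prime $q\neq\ell$ which splits completely in $EK_a$, such that
$$\delta:=\sum_{\mathfrak q\mid q}\big(\chi(\mathfrak q)^2-1\big)\neq0\quad\text{in }\overline\F_\ell .$$
The sum is over the primes of $K_a$ above $q$.
\end{lemma}

\begin{proof}
We first check that infinitely many primes divide some $h_a^-$. We have $\log h_a^-\sim\frac14[K_a:\Q]\log\ell^a$ \cite[Thm.~4.20]{Was97}. The exponent of $\ell$ in $h_a^-$ is $O(\ell^a)$ by Iwasawa's theorem \cite[Thm.~13.13]{Was97}. The exponent of any other given prime is bounded, by Washington's theorem \cite{Was78}. So finitely many primes cannot account for the growth of $h_a^-$.

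For a prime $p$ dividing some $h_a^-$, let $a(p)$ be the least such $a$. The function $a(p)$ has finite fibres. We can therefore choose two such primes $p_0,p_1>\max(\ell,[E:\Q])$ with $a(p_0)<a(p_1)$ and $a:=a(p_1)\geq3$. Put $K=K_a$, and let $\eta$ generate the group $\Gal(K/K_{a-1})$, of order $\ell$.

For $p\nmid2\ell$, the group $\Cl(K_b)$ has an odd character of order $p$ if and only if $p$ divides $h_b^-$. Pullback by the norm is injective on characters of order $p$ at each step of the tower. Its image at the last step consists of the characters fixed by $\eta$. Hence $\Cl(K)$ has an odd character $\chi_0$ of order $p_0$ which is fixed by $\eta$, and an odd character $\chi_1$ of order $p_1$ which is not. Set $\chi=\chi_0\chi_1$ and $\theta=\chi^2$.

The stabilizer of $\theta$ in $\Gal(K/\Q)$ fixes both $\chi_0$ and $\chi_1$. We claim that its order is prime to $\ell$. It does not contain $\eta$, which is enough when $\ell$ is odd. When $\ell=2$, the two other elements of order $2$ are complex conjugation and its product with $\eta$. Both invert $\chi_0$, and the claim follows.

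Let $C\subset\Cl(K)$ be the image of $\Gal(\Qb/EK)$ under the Artin map. Its index is at most $[E:\Q]$, hence prime to $p_0p_1$. So the distinct conjugates of $\theta$ have distinct and nontrivial restrictions to $C$. By the claim and the linear independence of characters, the function
$$c\longmapsto\sum_{\tau\in\Gal(K/\Q)}\big(\theta(\tau c)-1\big)$$
is nonzero at some $c\in C$. Apply Chebotarev's theorem to the compositum of $E$ and the Hilbert class field of $K$. It gives an odd prime $q\neq\ell$, completely split in $EK$, lying below a prime of $K$ in the class $c$.
\end{proof}

\subsection{Lifting eigenvalues of a neighbour operator}\label{lift}
Let $n$, $\Lambda$ and $G$ be as in \S\ref{so}, and let $q\neq\ell$ be an odd prime. Let $\mathcal L$ be the set of even lattices $L\subset\Lambda\otimes\Q$ of determinant $2$ with $L[1/q]=\Lambda[1/q]$. It is identified with $G(\Q_q)/G(\Z_q)$. The group $\Gamma=G(\Z[1/q])$ acts on $\mathcal L$ with finitely many orbits and with finite stabilizers.

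The $q$-neighbours of $L\in\mathcal L$ are in natural bijection with the isotropic lines of $L/qL$ (see \cite{CL}). To construct the neighbour attached to a line, lift the line to an isotropic vector $e\in L\otimes\Z_q$, complete $e$ to a hyperbolic pair $(e,e')$, and replace this pair by $(e/q,qe')$. Each lattice has $1+q+\dots+q^{n-1}$ neighbours. Let $T$ be the operator of summation over the neighbours. By the Satake isomorphism \cite{Gro98}, it acts on the spherical vector of $\varpi\in\Pi_{\rm disc}(G)$ by $q^{(n-1)/2}$ times the trace of \eqref{param} at $q$. Denote this eigenvalue by $t(\varpi)$.

Put $\mathcal K=G(\Z_\ell)$, which contains $\Gamma$, and set
$$Y=\Gamma\backslash(\mathcal L\times\mathcal K).$$
If $\Gamma_1,\dots,\Gamma_s$ are the stabilizers of representatives of $\Gamma\backslash\mathcal L$, then $Y$ is the profinite set $\coprod_i\Gamma_i\backslash\mathcal K$. The operator $T$ acts on functions on $Y$ through the first variable. It commutes with right translations by $\mathcal K$.

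\begin{lemma}\label{density}
Let $f:Y\to\overline\F_\ell$ be locally constant. Then $P(T)f=0$ for a monic polynomial $P$ all of whose roots are reductions of numbers $\iota(t(\varpi))$ with $\varpi\in\Pi_{\rm disc}(G)$.
\end{lemma}

\begin{proof}
By linearity we may assume that $f$ has values in $\F_\ell$. Let $W_d$ be the space of regular functions on $G_\Q$ of degree at most $d$ in the matrix entries, on which $G$ acts by left translation. Let $M_d$ be the finite dimensional $\Q$-vector space of $\Gamma$-equivariant maps $\mathcal L\to W_d$. It is a $T$-stable direct summand of the space of level $1$ algebraic automorphic forms for $G$ with coefficients in $W_d$. So each eigenvalue of $T$ on $M_d$ is some $t(\varpi)$.

An element of $M_d\otimes\Q_\ell$ defines a continuous function on $Y$, and the union over $d$ of these spaces of functions is dense for the supremum norm. Indeed, polynomials are dense in the continuous functions on $\mathcal K$ by Mahler's theorem, and averaging over the finite group $\Gamma_i$ is continuous.

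For some $d$, the function $f$ is therefore the reduction of a $\Z_\ell$-valued function coming from $M_d\otimes\Q_\ell$. Such functions form a $T$-stable free $\Z_\ell$-module of finite rank. Take for $P$ the reduction of the characteristic polynomial of $T$ on this module.
\end{proof}

\subsection{Lattices with an isometry of $\ell$-power order}
Let $a,\chi,q,\delta$ be as in Lemma~\ref{class}, and put $M=\ell^a$ and $K=K_a$. Note that $q\equiv1\bmod M$. Choose a multiple $n$ of $8$ with $n\geq M$, and keep the notation of \S\ref{lift}.

\begin{prop}\label{brauer}
There is a $\varpi\in\Pi_{\rm disc}(G)$ such that $\iota(t(\varpi))$ reduces to $n+\delta$ in $\overline\F_\ell$.
\end{prop}

\begin{proof}
Let $\sigma\in G(\Z)$ permute the first $M$ coordinates of $\mathrm D_n^+$ cyclically, fix the others, and act on $\mathrm A_1$ by $(-1)^{M-1}$. It has order $M$. Let $V\subset\Lambda\otimes\Q$ be the kernel of the $M$-th cyclotomic polynomial evaluated at $\sigma$. This is a $K$-vector space of dimension one. Let $\mathcal L^\sigma\subset\mathcal L$ be the set of $\sigma$-stable lattices; it contains $\Lambda$. For $L\in\mathcal L^\sigma$, the intersection $L\cap V$ is an invertible $\mathcal O_K$-module. Define
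$$F(L)=\chi([L\cap V])\in\overline\F_\ell^\times .$$
Let $T^\sigma$ be the operator on functions $\mathcal L^\sigma\to\overline\F_\ell$ which sums over the $\sigma$-stable neighbours.

\smallskip
\emph{Step 1: $T^\sigma F=(n+\delta)F$.} Let $L\in\mathcal L^\sigma$. Since $q\equiv1\bmod M$, the module $L\otimes\Z_q$ is the direct sum of the eigenspaces $L(\xi)$ of $\sigma$, for $\xi\in\mu_M(\Z_q)$. The space $L(\xi)$ is in perfect duality with $L(\xi^{-1})$ and is orthogonal to the other eigenspaces. The $\sigma$-stable neighbours of $L$ correspond to the isotropic lines contained in one of the $L(\xi)/qL(\xi)$.

Suppose that $\xi$ is primitive. Then $L(\xi)$ is isotropic of rank one, and it is the completion of $L\cap V$ at the prime $\mathfrak q\mid q$ defined by $\xi$. The corresponding neighbour $L'$ replaces $L(\xi)$ by $q^{-1}L(\xi)$, and $L(\xi^{-1})$ by $qL(\xi^{-1})$. So $L'\cap V=\mathfrak q^{-1}\overline{\mathfrak q}\,(L\cap V)$. Since $\chi$ is odd, $F(L')=\chi(\overline{\mathfrak q})^2F(L)$.

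If $\xi$ is not primitive, the neighbour can be constructed inside the orthogonal complement of $V\otimes\Q_q$, and $F(L')=F(L)$.

Thus $T^\sigma F(L)=(\nu+\delta)F(L)$, where $\nu$ is the number of $\sigma$-stable neighbours of $L$. As $\sigma$ has $\ell$-power order, $\nu\equiv1+q+\dots+q^{n-1}\equiv n\bmod\ell$.

\smallskip
\emph{Step 2: restriction to fixed points.} Let $f:Y\to\overline\F_\ell$ be invariant under right translation by $\sigma$. Put $(\mathrm{res}\,f)(L)=f(L,1)$ for $L\in\mathcal L^\sigma$. For every $L'\in\mathcal L$ we have
$$f(\sigma L',1)=f(L',\sigma^{-1})=f(L',1).$$
The neighbours of $L\in\mathcal L^\sigma$ which are not $\sigma$-stable fall into orbits of size divisible by $\ell$, so they contribute $0$ to $Tf(L,1)$. Hence
$$\mathrm{res}(Tf)=T^\sigma(\mathrm{res}\,f).$$

\smallskip
\emph{Step 3: $F=\mathrm{res}\,f$ for a locally constant $\sigma$-invariant $f$.} Let $\Gamma_\sigma$ and $\mathcal K_\sigma$ be the centralizers of $\sigma$. The group $\Gamma$ has finitely many orbits on the pairs formed by a lattice of $\mathcal L$ and an element of its stabilizer. So $\Gamma_\sigma$ has finitely many orbits on $\mathcal L^\sigma$, and
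$$Z=\Gamma_\sigma\backslash(\mathcal L^\sigma\times\mathcal K_\sigma)$$
is compact. The natural continuous map $Z\to Y$ is injective: if $\gamma x=x'$ with $\gamma\in\Gamma$ and $x,x'\in\mathcal K_\sigma$, then $\gamma\in\Gamma_\sigma$. Its image is fixed pointwise by $\sigma$, because $(L,x\sigma)=(\sigma L,\sigma x)$ for $(L,x)\in\mathcal L^\sigma\times\mathcal K_\sigma$. Therefore $Z$ is a closed subset of the profinite set $Y/\sigma^\Z$.

The group $\Gamma_\sigma$ acts $K$-linearly on $V$, so $F$ is $\Gamma_\sigma$-invariant. Thus $(L,x)\mapsto F(L)$ is a locally constant function on $Z$. It extends to a locally constant function $f$ on $Y/\sigma^\Z$, and $\mathrm{res}\,f=F$.

\smallskip
Now let $P$ be the polynomial given by Lemma~\ref{density} for this $f$. The three steps give
$$0=\mathrm{res}(P(T)f)=P(T^\sigma)F=P(n+\delta)F.$$
Since $F\neq0$, the element $n+\delta$ is a root of $P$.
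\end{proof}

\subsection{Proof of Theorem~\ref{modl}}
We may enlarge $E$ and assume that it is Galois over $\Q$. Let $q$ and $\varpi$ be given by Lemma~\ref{class} and Proposition~\ref{brauer}. Let $(\pi_i,d_i)$ be the pairs attached to $\varpi$ by Theorem~\ref{arthur}.

The integers $n$ and $w(\pi_i)+d_i$ are even. So \eqref{param} and (P1) express $\iota(t(\varpi))$ as a sum of $n$ terms, each the product of an integral power of $q$ and an eigenvalue of Frobenius at $q$ on some $\rho_{\pi_i}$. The prime $q$ splits completely in $E$, and $q\equiv1\bmod\ell$. If all the $\rho_{\pi_i}$ were $E$-unipotent, each term would reduce to $1$, and $\iota(t(\varpi))$ would reduce to $n$. This contradicts $\delta\neq0$. So some $\rho_{\pi_i}$ is not $E$-unipotent.

Every $\ell$-adic representation is $E'$-unipotent for some number field $E'$. If only finitely many $\rho_\pi$ failed to be $E$-unipotent, all of them would be $E'$-unipotent for a single finite extension $E'$ of $E$. We have just shown that this is impossible. \qed

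\section{Application to moduli spaces of bounded genus}\label{gen}

The $E$-unipotent representations are stable under subquotients, extensions, tensor products and duals. They include the cyclotomic character when $\mu_\ell\subset E$.

\begin{lemma}\label{finite}
Let $S$ be a separated scheme of finite type over $\Q$, and let $\mathbb W$ be a torsion-free lisse $\Z_\ell$-sheaf on $S$. There is a number field $E$ such that $H^j_c(S,\mathbb W^{\otimes b})\otimes\Qb_\ell$ is $E$-unipotent for all $j,b\geq0$.
\end{lemma}

\begin{proof}
We may assume that $S$ is connected. Its arithmetic fundamental group acts on $\mathbb W/\ell$ through a finite group. The simple $\F_\ell$-representations of this finite group define finitely many lisse sheaves $\mathcal F_i$ on $S$. Each $\mathbb W^{\otimes b}/\ell$ is an iterated extension of them.

The groups $H^j_c(S,\mathcal F_i)$ are finite, and almost all are zero. Choose $E$ so that $\Gal(\Qb/E)$ acts trivially on all of them. It then acts unipotently on $H^j_c(S,\mathbb W^{\otimes b}/\ell)$, and so on the subspace $H^j_c(S,\mathbb W^{\otimes b})/\ell$. This subspace surjects onto the reduction of a stable lattice in $H^j_c(S,\mathbb W^{\otimes b})\otimes\Q_\ell$.
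\end{proof}

The conclusion also holds for the stacks $\M_g$ ($g\geq2$) and $\mathcal A_g$, including $\mathcal A_1=\M_{1,1}$. Indeed, level $3$ structures give finite \'etale covers of these stacks by schemes over $\Q$, and pullback is injective on rational cohomology with compact support.

\begin{proof}[Proof of Theorem~\ref{genus}]
By Theorem~\ref{modl}, it suffices to find one number field $E$ such that every member of $\mathcal G_h$ is $E$-unipotent. Lemma~\ref{finite} deals with the stacks $\mathcal A_g$ for $g\leq h$. By \eqref{kunneth}, it remains to treat the groups $H^\ast_c(\M_{g,n})$ for a fixed $g\leq h$ and all $n$.

For $g=0$, their constituents are powers of the cyclotomic character. For $g\geq1$, let $\mathcal C\to\M$ be the universal curve over $\M=\M_{1,1}$ or $\M=\M_g$. Let $\mathbb W$ be its relative $H^1$ with coefficients in $\Z_\ell$. The stack $\M_{g,n}$ is open in a fibre power of $\mathcal C$ over $\M$. The complement is stratified by copies of the $\M_{g,n'}$ with $n'<n$, according to which marked points coincide.

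By induction on $n$, each constituent of $H_c^\ast(\M_{g,n})$ occurs in the compactly supported cohomology of a fibre power of $\mathcal C$. By the Leray spectral sequence and the K\"unneth formula, it is a constituent of a Tate twist of some $H_c^j(\M,\mathbb W^{\otimes b})\otimes\Qb_\ell$. Lemma~\ref{finite} gives a field that works for all $j$ and $b$. We take for $E$ the compositum of $\Q(\mu_\ell)$ and the finitely many fields obtained in this way.
\end{proof}

The same proof shows that Theorem~\ref{genus} remains true if one adds to the generators of $\mathcal G_h$ the compactly supported cohomology of all the fibre powers of finitely many smooth proper morphisms of varieties over $\Q$. No finite list of such families generates all the level $1$ forms.

\end{document}
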